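\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\def\inv{{\rm inv}}
\def\ev{{\rm ev}}
\def\cores{{\rm cores}}
\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Hom{{\rm Hom}}
\def\Fr{{\rm Fr}}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\Gm{{\mathbb G}_m}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\oo{{\mathfrak o}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}

\begin{document}
\title[Transcendental obstructions]
{Transcendental obstructions to integral points in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G12 (primary); 14F22, 11D25, 11D41 (secondary).}

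\begin{abstract}
We construct transcendental Brauer--Manin obstructions to the integral
Hasse principle on complements of smooth plane curves of every degree
$d\ge 3$, over every ring of $S$-integers. Every nonzero finite abelian
group is a minimal obstructing group in all large degrees. For cubics
over $\Z$ the groups that occur are exactly $\Z/n\Z$ with
$2\le n\le 10$ or $n=12$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Let $k$ be a number field and $S$ a finite set of finite places of $k$.
Let $f\in\oo_k[x,y,z]$ be a nonsingular form of degree $d$.
The equation $f=1$ may be soluble in $k$ and in every $\oo_v$, and still
have no solution in $S$-integers. Two surfaces are attached to this problem:
$$U=\PP^2\smallsetminus D,\quad\text{where } D=\{f=0\},
\qquad\text{and}\qquad V=\{f=1\}\subset\A^3.$$
We denote base change to $\bar k$ by a bar. Then $\overline V$ is the
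universal cover of $\overline U$.

The form $f$ defines models $\cU$ and $\cV$ over $\oo_k$. Put
$$\cU(\A_S)=\prod_{v\in S\text{ or }v\mid\infty}U(k_v)\times
\prod_{v\notin S,\ v\nmid\infty}\cU(\oo_v).$$
For a subgroup $G\subset\Br(U)$, let $\cU(\A_S)^G$ be the set of $(P_v)$ with
$\sum_v\inv_v\alpha(P_v)=0$ for all $\alpha\in G$. We use the same notation
for $\cV$. By reciprocity, $\cU(\A_S)^G$ contains the $S$-integral points.
So if it is empty, then $f=1$ has no $S$-integral solution.
This is the integral Brauer--Manin obstruction of
Colliot-Th\'el\`ene and Xu \cite{ctx}. The classes in
$\Br_1(U)=\ker(\Br(U)\to\Br(\overline U))$ are called algebraic,
and the others transcendental. The residue along $D$ gives a
Galois-equivariant isomorphism \cite{am}
\begin{equation}
\label{eq:res}
\Br(\overline U)\cong H^1(\overline D,\Q/\Z),
\end{equation}
so transcendental classes require $d\ge3$.

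Kresch and Tschinkel \cite{kt} found a quartic and a cubic over $\Z$ for
which a transcendental class of order $2$ on $U$ rules out the solutions of
$f=1$. For the cubic, the class obstructs the Hasse principle on $\cU$ and
stays transcendental on $V$. For the quartic it does neither.
Much subsequent work concerns complements of anticanonical curves in
del Pezzo surfaces \cite{ctw}, \cite{js}, \cite{bl}, \cite{lmu}, \cite{ah}.
In that setting Lyczak \cite{lyczak} obtained algebraic obstructions of
order $5$. Alfaraj \cite{alfaraj} obtained a transcendental obstruction of
order $3$ to strong approximation, with a singular boundary.
Obstructions that require many classes, or a prescribed group of classes,
are known on suitable projective varieties \cite{berg}, \cite{ll}.

We ask which degrees and which groups occur in the setting of \cite{kt}.
Let $G$ be a nonzero finite abelian group. We say that $f$
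\emph{realizes} $G$ if there is an embedding $G\subset\Br(U)$ such that
\begin{itemize}
\item[(i)] $f=1$ is soluble in $k$, and in $\oo_v$ for every finite place $v$;
\item[(ii)] $G$ injects into $\Br(\overline U)$, and $\cU(\A_S)^G=\emptyset$;
\item[(iii)] $\cU(\A_S)^{G'+\Br_1(U)}\ne\emptyset$ for every proper
subgroup $G'$ of $G$.
\end{itemize}
We say that $f$ \emph{strongly realizes} $G$ if, in addition, the obstruction
remains purely transcendental on the universal cover:
\begin{itemize}
\item[(iv)] $G$ injects into $\Br(\overline V)$, and
$\cV(\A_S)^{\Br_1(V)}\neq\emptyset$.
\end{itemize}

\begin{theorem}
\label{thm:degree}
For every $k$, every $S$ and every $d\ge3$ there is a form of degree $d$ that
strongly realizes $\Z/2\Z$ if $d\ne4$, and $\Z/3\Z$ if $d=4$.
No quartic strongly realizes $\Z/2\Z$.
\end{theorem}

\begin{theorem}
\label{thm:cubic}
Let $k=\Q$, and suppose that $S$ contains none of $7$, $11$, $13$
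(for instance, $S=\emptyset$). A group is realized by a cubic form if and only
if it is $\Z/n\Z$ with $2\le n\le10$ or $n=12$. For $n\neq3$ the form can be
chosen with $\cV(\A_S)^{\Br_1(V)}\neq\emptyset$.
\end{theorem}

\begin{theorem}
\label{thm:groups}
For every $k$ and $S$, every nonzero finite abelian group $G$ is strongly
realized in all sufficiently large degrees $d$. If $G$ is cyclic of prime power
order $n$, then this holds for all $d>n^2+n$. When $S=\emptyset$ it also
holds, for such $G$, for all $d\geq 3$ with $d\equiv1\pmod n$.
\end{theorem}

All the curves $D$ constructed for these theorems have a rational point.
So $U(k_v)$ is never compact, and the absence of solutions is not due to
definiteness. We do not claim that the bound $n^2+n$ is optimal. By
Corollary \ref{cor:criterion}, the possible orders in a fixed degree are tied to
torsion in Jacobians of plane curves. We do not decide whether the
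Brauer--Manin obstruction is the only one; for cubics this question
is raised in \cite{ctw}.

Several ideas are taken from earlier work. The link between Brauer classes
and isogenies appears in \cite{ctw}, \cite{js}, \cite{bl}.
Changing the model to turn a failure of strong approximation into a failure
of the Hasse principle is a device used in \cite{js}. We use it throughout,
so our forms are in general not minimal. Lemma \ref{lem:cone} adapts the
study of conical reduction in \cite[\S4]{ctw} and
\cite[Theorem 6.5]{bright}. The idea of making the evaluation at one place
omit just the trivial character comes from \cite{berg}.

\section{Models}
\label{sec:models}

In this section $f\in k[x,y,z]$ is nonsingular of degree $d\ge3$. We show how
to pass from suitable Brauer classes on $U$ to a form that realizes them.

We use absolute purity, and the following rule for residues
\cite[\S\S2.3, 3.7]{cts}: under pull-back, the residue of a class along a
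regular divisor is pulled back and multiplied by the multiplicity of the divisor.
In particular, suppose that a class of order prime to $v$ has residue $\rho$
along the closed fiber of a smooth $\oo_v$-scheme. Then its invariant at an
$\oo_v$-point is the value of $\rho$ at the Frobenius of the reduced point.
Sign conventions will not matter.

Let $G\subset\Br(U)$ be a nonzero finite subgroup that injects into
$\Br(\overline U)$. Put $G_0=\ker(G\to\Br(\overline V))$ and
$\widehat G=\Hom(G,\Q/\Z)$. The local invariants define locally constant maps
$\ev_v\colon U(k_v)\to\widehat G$. We also apply $\ev_v$ to vectors
in $k_v^3$ at which $f$ is nonzero.

\begin{lemma}
\label{lem:cone}
The following holds for all but finitely many finite places $\qq$.
Let $P\in k^3$ be integral at $\qq$, with $c=f(P)$ of valuation $1$ at $\qq$,
and let $V_c=\{f=c\}$. For each $\sigma\in\widehat G$ there is
$Q\in V_c(k_\qq)$ with
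$$\ev_\qq(Q)=\ev_\qq(P)+\sigma.$$
If $\sigma$ vanishes on $G_0$, we may also require
$\inv_\qq\beta(Q)=\inv_\qq\beta(P)$ for all $\beta\in\Br_1(V_c)$.
\end{lemma}

\begin{proof}
Let $B_1$ be the group of classes in $\Br_1(V_c)$ that vanish at $P$.
Map $G$ to $\Br(V_c)$ by $\alpha\mapsto\alpha-\alpha(P)$, and let $B$ be
the sum of $B_1$ and the image.
The surface $\overline V_c\cong\overline V$ is simply connected, has only
constant units, and has finitely generated Picard group.
So $\Pic(\overline V_c)$ is a lattice, of rank independent of $c$, and $B_1$
embeds in $H^1(k,\Pic(\overline V_c))$.
Hence $|B|\le N$ for some $N$ independent of $c$. Put $m=N!$.

Discarding finitely many places, we may assume that $\qq\nmid md$, that $f$ has
nonsingular reduction, and that $G$ extends to the model of $U$ over $\oo_\qq$.
We may also assume that the residues of the nonzero elements of $G$ stay
nonzero on the geometric reduction of $D$. Let $\F_q$ be the residue field.

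The scheme $\cW=\{f=c\}\subset\A^3_{\oo_\qq}$ is regular, since $c$ is a
uniformizer. It is smooth away from the vertex of its closed fiber, which is the
cone over $D_{\F_q}$. Let $C$ be this cone without its vertex, and let
$\rho\colon B\to H^1(C,\Z/m\Z)$ be the residue map.
Every $\rho(\beta)$ vanishes at the reduction of $P$. So $B_0=\ker\rho$
consists of the classes whose residue is geometrically trivial.

First, $G$ injects into $B/B_0$. Indeed, the projection to $\PP^2_{\oo_\qq}$
pulls the divisor $f=0$ back to $C$, with multiplicity one. So, up to a constant,
$\rho(\alpha-\alpha(P))$ is the pull-back of the residue of $\alpha$ along $D$.
This is geometrically nontrivial for $\alpha\neq0$, because $C\to D_{\F_q}$ is a
$\Gm$-torsor.

Second, $B_0\subset B_1$. By purity, a class $\beta\in B_0$ comes from
$H^2(\cW,\mu_m)$. Let $R$ be the strict henselization of $\oo_\qq[c^{1/d}]$.
Multiplication by $c^{1/d}$ maps $\cV_R=\{f=1\}$ to $\cW$, and contracts the
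closed fiber to a geometric point. So the pull-back of our class vanishes on the
closed fiber of $\cV_R$. Now $\cV_R$ is the complement of a smooth divisor in the
smooth projective $R$-surface $f=t^d$. By smooth and proper base change and the
Gysin sequence, restriction to the closed fiber is injective on
$H^2(\cV_R,\mu_m)$. Thus $\beta$ dies over an extension of the ground field,
and is algebraic.

Third, for large $q$ every character of $B/B_0$ is given by evaluation at a point
of $C(\F_q)$. For this we claim that, for $\beta\notin B_0$,
\begin{equation}
\label{eq:sum}
\Bigl|\sum_{\xi\in C(\F_q)}\exp\bigl(2\pi i\,\rho(\beta)(\xi)/m\bigr)\Bigr|
\le d(d-3)(q-1)\sqrt q .
\end{equation}
The variety $C$ is a line bundle over $D_{\F_q}$ with the zero section removed.
If $\rho(\beta)$ ramifies along the zero section, then on each fiber the summand
is a constant times a nontrivial character of $\F_q^*$. The sum is then zero.
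Otherwise $\rho(\beta)$ comes from a geometrically nontrivial class on $D_{\F_q}$,
and \eqref{eq:sum} is Weil's bound. Since $|C(\F_q)|\sim q^2$ and $|B|\le N$,
orthogonality of characters gives the assertion once $q$ exceeds a bound
depending only on $d$ and $N$.

By the first step, $\sigma$ extends to a character of $B/B_0$. If $\sigma$
vanishes on $G_0$, which is the preimage of $B_1$ in $G$, then by the second step
we may choose the extension to vanish on $B_1$. By the third step this character
is attained at a point of $C(\F_q)$. Lift that point to $Q\in\cW(\oo_\qq)$.
\end{proof}

We call a form \emph{integral} on an $\oo_v$-lattice if it has integral
coefficients in a basis of the lattice.

\begin{proposition}
\label{prop:model}
Suppose that $\ev_v$ is constant on $U(k_v)$ for all $v\in S$ and all real $v$.
Suppose also that one of the following holds.
\begin{itemize}
\item[(a)] $G$ is cyclic of prime power order.
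\item[(b)] There are a finite place $\pp\notin S$, a lattice
$L_\pp\subset k_\pp^3$, a scalar multiple $f_\pp$ of $f$ integral on $L_\pp$, and
$\tau\in\widehat G$, with these properties. We have $\ev_\pp(Q)\ne\tau$ whenever
$Q\in L_\pp$ and $f_\pp(Q)$ is a unit, and the set
$$\{\,\ev_\pp(Q)-\tau\mid Q\in L_\pp,\ f_\pp(Q)=1\,\}$$
meets every nonzero subgroup of $\widehat G$.
\end{itemize}
Then $G$ is realized by a form $F=c^{-1}f\circ M$, with $c\in k^*$ and
$M\in{\rm GL}_3(k)$. If $G_0\ne G$, then $F$ can be chosen so that the algebraic
classes of the surface $F=1$ give no obstruction. In particular, if $G_0=0$, then
$G$ is strongly realized.
\end{proposition}

\begin{proof}
In case (a), let $\sigma\in\widehat G$ have prime order. Then $\sigma$ lies in
every nonzero subgroup of $\widehat G$. In case (b), choose $P_\pp\in L_\pp$ with
$f_\pp(P_\pp)=1$, and put $\sigma=\ev_\pp(P_\pp)-\tau$. In both cases we can
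arrange that $\sigma$ vanishes on $G_0$ if $G_0\neq G$.

Choose a place $\qq\notin S$, different from $\pp$, to which
Lemma \ref{lem:cone} applies and modulo which $D$ has a smooth point.
By weak approximation there is $P\in k^3$, integral at $\qq$, such that $c=f(P)$
has valuation $1$ there. In case (b) we also take $P$ so close to $P_\pp$ that
$P\in L_\pp$, $\ev_\pp(P)=\ev_\pp(P_\pp)$, and $f_\pp(P)$ is the $d$th power of a
unit. Let $Q\in V_c(k_\qq)$ be given by the lemma.

Let $R\in V_c(k_v)$, with $v$ finite. Complete $R$ to a basis $R,e_2,e_3$, and
let $\pi$ be a uniformizer. For large $j$, the form $c^{-1}f$ is integral in the
basis $R,\pi^je_2,\pi^je_3$, and is congruent to $x^d$ modulo $\pi$.
The vectors of this lattice at which it is a unit are projectively close to $R$.
So for large $j$ the map $\ev_v$ takes only the value $\ev_v(R)$ on them.
We call this a \emph{small lattice at} $R$.

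Now complete $P$ to a basis of $k^3$. At almost all $v$, the form $c^{-1}f$ is
integral on the lattice with this basis, and $\ev_v$ vanishes at all lattice vectors
where the form is a unit. Let $L_v$ be this lattice at those places, other than $\pp$
and $\qq$. At $\qq$ take a small lattice at $Q$. In case (b), at $\pp$ keep $L_\pp$.
At the remaining finite places take small lattices at $P$.
The $L_v$ are the completions of an $\oo_k$-lattice $L$.
At one further place of the first kind, in a suitable ideal class, multiply the
third basis vector by a uniformizer. This makes $L$ free and preserves the
properties above. Let $F$ be $c^{-1}f$ written in a basis of $L$.

The points $P$ and $Q$ give (i). Let $(R_v)$ be a point of $\cU(\A_S)$, for the
model defined by $F$. Since $\sum_v\ev_v(P)=0$, we have
$$\sum_v\ev_v(R_v)=\sum_v\bigl(\ev_v(R_v)-\ev_v(P)\bigr)=
\begin{cases}\sigma&\text{in case (a),}\\
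\ev_\pp(R_\pp)-\tau&\text{in case (b).}\end{cases}$$
This is never zero, which gives (ii).

The annihilator of a proper subgroup $G'$ is a nonzero subgroup of $\widehat G$.
So the sum lies in this annihilator for some family of local integral solutions
of $F=1$. Such a family is also orthogonal to $\Br_1(U)$. Indeed,
$\Pic(\overline U)\to\Pic(\overline V_c)$ is zero, so the classes in $\Br_1(U)$
become constant on $V_c$. This gives (iii).

Finally, suppose $G_0\ne G$. The adelic point equal to $Q$ at $\qq$ and to $P$
elsewhere is then orthogonal to $\Br_1(V_c)$.
\end{proof}

\begin{corollary}
\label{cor:criterion}
Let $S=\emptyset$, and let $n>1$ be an odd prime power prime to $d$. Then $\Z/n\Z$
is realized in degree $d$ if and only if the Jacobian $J$ of some smooth plane
curve of degree $d$ over $k$ contains $\mu_n$.
\end{corollary}

\begin{proof}
Since $\Pic(\overline U)=\Z/d\Z$, we have $H^1(\overline U,\mu_n)=0$ and
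$$H^2(\overline U,\mu_n)=\Br(\overline U)[n]=\Hom(\mu_n,\overline J).$$
An invariant element of order $n$ is an embedding $\mu_n\subset J$.
As $U(k)\ne\emptyset$, the Hochschild--Serre spectral sequence lifts such an element
to $H^2(U,\mu_n)$. The lift has odd order, so it vanishes at real points, and
Proposition \ref{prop:model}(a) applies.
\end{proof}

In degrees $3$ and $4$ our classes come from the next lemma
(compare \cite[Proposition 5.3]{ctw}).

\begin{lemma}
\label{lem:lift}
Suppose that $\chi\in H^1(D,\Z/n\Z)$ vanishes at every point of $D\cap\Lambda$, for
some line $\Lambda$ over $k$. Then $\chi$ is the residue of a class
$\alpha\in\Br(U)[n]$. If $\chi$ vanishes at every closed point of $D_{k_v}$, then
$\alpha$ is constant on $U(k_v)$.
\end{lemma}

\begin{proof}
We use the Gysin sequence
$$H^2(U,\mu_n)\to H^1(D,\Z/n\Z)\to H^3(\PP^2,\mu_n).$$
The image of $\chi$ is its cup product with the class of $D$ in $H^2_D(\PP^2,\mu_n)$.
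By hypothesis it restricts to zero on $\Lambda$. By the projective bundle formula,
$H^3(\PP^2,\mu_n)\to H^3(\Lambda,\mu_n)$ is injective. So $\alpha$ exists.
Under the second hypothesis, the restriction of $\alpha$ to any line over $k_v$ is
unramified, hence constant.
\end{proof}

\section{Cubic}
\label{sec:cubic}

We begin with an explicit obstruction of order $7$. We claim that
\begin{equation}
\label{eq:seven}
27y^2z+9xyz+7yz^2-27x^3+3x^2z+72xz^2+47z^3=1
\end{equation}
is soluble in $\Q$ and in every $\Z_p$, but not in $\Z$. The point $(-1/3,0,0)$ is a
solution, and Hensel's lemma gives a $3$-adic solution $(0,y,1)$.

On the curve $E'\colon y^2+xy+y=x^3-x^2-3x+3$ the point $(1,0)$ has order $7$.
Its nonzero multiples have abscissas $1$, $-1$, $3$. By V\'elu's formulas
\cite{velu}, the quotient by this point is the curve $D$ defined by
$$f=y^2z+xyz+yz^2-x^3+x^2z+213xz^2+1257z^3 .$$
The discriminants are $-2^7\cdot13$ and $-2\cdot13^7$. The kernel reduces
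injectively at $3$ and $7$, so the isogeny is \'etale over $\Z_3$ and $\Z_7$.
Let $\chi\in H^1(D,\Z/7\Z)$ be its class. By Lemma \ref{lem:lift}, applied to the
line $z=0$, it is the residue of a class $\alpha\in\Br(U)[7]$. We normalize $\alpha$
to vanish at the integral point $Q=(1,0,0)$.

The left side of \eqref{eq:seven} is $f(9x,27y+3z,z)/27$, and $3\nmid z$ in any
integral solution. So a solution gives $P\in\Z^3$ with $f(P)=27$, whose reduction
modulo $3$ is a point of $D$ other than the origin.

For $p\neq7$, the closed fiber of $\cU$ at $p$ is the complement of a geometrically
irreducible cubic. It has no geometrically nontrivial \'etale $\Z/7\Z$-cover.
So the residue of $\alpha$ along this fiber is constant, and it is zero because
$\alpha(Q)=0$. Hence $\inv_p\alpha(P)=0$ for $p\ne3,7$.

At $7$, restrict $\alpha$ to the line $P+sQ$. It meets $D$ in closed points $R_i$,
with multiplicities $m_i$. Their parameters $s_i$ are units, since
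$f(P+sQ)=-s^3+\dots+27$. Faddeev's exact sequence \cite[\S1.5]{cts} gives
$$\alpha(P)-\alpha(Q)=\pm\sum_i m_i\,\cores\,(\chi(R_i),-s_i).$$
This vanishes over $\Q_7$, as each $\chi(R_i)$ is unramified.

Finally, $\inv_3\alpha(P)$ is three times the value of $\chi$ at the reduction
of $P$. By Hasse's bound, $E'(\F_3)$ is the kernel of the isogeny. So $\chi$ is
nonzero at every point of $D(\F_3)$ other than the origin. The real invariant is
zero, so this contradicts reciprocity and proves the claim.

For other orders we need isogenies with prescribed local behavior.

\begin{lemma}
\label{lem:isogeny}
Let $2\le n\le10$ or $n=12$. There is an isogeny $E'\to E$ of elliptic curves over $k$,
with kernel $\Z/n\Z$, which is surjective on $K$-points for every finite extension $K$
of $k_v$, whenever $v\in S$ or $v$ is real. If $k=\Q$, $n\in\{6,10,12\}$ and
$p=n+1\notin S$, we may also require that over $\Q_p$ it is the $n$th power map of
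Tate curves $\Gm/q^\Z\to\Gm/q^{n\Z}$.
\end{lemma}

\begin{proof}
Put $N=n$ if $n\ge4$, and $N=6$ otherwise. The fine moduli space $Y_1(N)$ of pairs
$(E',T)$, with $T$ a point of order $N$, is an open subset of $\PP^1$ over $\Q$.
We take $E=E'/\langle (N/n)T\rangle$.

Over $k_v$, consider the pairs $(\Gm/q^{N\Z},q)$ with $0<|q|<1$, and with $q>0$
if $v$ is real. For these the isogeny is induced by the identity of $\Gm$, so it is
surjective on $K$-points. They form the image of a nonconstant analytic map to
$Y_1(N)(k_v)$, so they include a nonempty open set.
Likewise the pairs $(\Gm/q^\Z,\zeta)$, with $\zeta\in\Q_p^*$ of order $p-1$, include a
nonempty open subset of $Y_1(N)(\Q_p)$. Weak approximation finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}: existence]
Let $D$ be a Weierstrass model of the curve $E$ of Lemma \ref{lem:isogeny}, and let
$\chi\in H^1(D,\Z/n\Z)$ be the class of the isogeny. Apply Lemma \ref{lem:lift} to
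the tangent at the origin. We obtain a class $\alpha$ of order $n$ that is constant at
the real places and at the places of $S$. The group $G=\langle\alpha\rangle$ injects
into $\Br(\overline U)$. On the cubic surface $f=t^3$ the residue of $\alpha$ is
$3\chi$, so $G_0\neq G$ unless $n=3$.
If $n$ is a prime power, Proposition \ref{prop:model}(a) now applies.
This much holds for all $k$ and $S$, so it also proves Theorem \ref{thm:degree} for $d=3$.

Let $n\in\{6,10,12\}$. We verify condition (b) at $p=n+1$.
At the point of $D(\Q_p)$ with Tate parameter $u$, the value of $\chi$ is the Kummer
character of $u$. The parameters $p$, $p^2$, $p^{-3}$ give three collinear points,
which are distinct because $n\geq6$. Choose coordinates over $\Q_p$ so that they lie on
$z=0$, at $t=x/y=0,1,\infty$. Then $f(x,y,0)$ is a nonzero multiple of $xy(x-y)$.

Let $\kappa$ be the Kummer character of $p$. On the line $z=0$ the residues of $\alpha$
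are $\kappa$, $2\kappa$, $-3\kappa$. So there $\alpha$ equals $(\kappa,t(t-1)^2)$,
up to a constant. As $\kappa$ is totally ramified of order $p-1$, pairing $\kappa$ with
units identifies $\F_p^*$ with $\widehat G$. For $t\in\Z_p$ not congruent to $0$ or $1$,
the value of $\ev_p$ is thus $t(t-1)^2\bmod p$, up to a fixed translation.
We choose $\tau$, $t_1$, $t_2$ as follows.
$$
\begin{array}{c|l|c|c|c}
p&\text{values of $t(t-1)^2$ on $\F_p\smallsetminus\{0,1\}$}&\tau&t_1&t_2\\ \hline
7&1,2,3,5&4&6&4\\
11&1,2,3,4,7,10&9&2&3\\
13&2,4,5,7,8,9,10,12&6&6&5
\end{array}
$$
In each row $\tau$ is not a value, and the value at $t_1$ is $-\tau$.
The values at $t_2$ are $2\tau$, $5\tau$, $9\tau$, where the factors have orders
$3$, $5$, $3$. The ratio $t_2(t_2-1)/(t_1(t_1-1))$ is $-1$, $3$, $5$ respectively,
and in each case it is a cube in $\F_p^*$.

Let $L_p=\Z_p\oplus\Z_p\oplus p^j\Z_p$ with $j$ large. A multiple $f_p$ of $f$ is
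integral on $L_p$ and reduces to $xy(x-y)/(t_1(t_1-1))$. It is a unit exactly when
$x$, $y$ and $x-y$ are units. By compactness, for large $j$ we have
$\ev_p(x,y,z)=\ev_p(x,y,0)$ at all such vectors of $L_p$. So $\tau$ is omitted.
By the condition on cubes, $f_p=1$ has solutions $(t_1y_1,y_1,0)$ and
$(t_2y_2,y_2,0)$ in $L_p$. After division by $\tau$, their values generate the two
subgroups of prime order of $\F_p^*$. This is condition (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}: necessity]
We prove a little more. Let $f$ be any nonsingular cubic over $\Z$, and let $S$ be
arbitrary. Let $H\neq 0$ be minimal among the subgroups of $\Br(U)/\Br_1(U)$ whose
preimage in $\Br(U)$ has empty Brauer--Manin set. We show that $H$ is on our list.

Let $J$ be the Jacobian of $D$, with full Tate module $TJ$. By \eqref{eq:res}, $H$ consists
of Galois-invariant elements of $\Hom(TJ,\Q/\Z)$. The common kernel of a finite subgroup
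of $H$ defines an isogeny $E'\to J$ over $\Q$, whose kernel is constant and dual to that
subgroup. By Mazur's theorem \cite{mazur}, the torsion subgroup of $E'(\Q)$ is
$\Z/n\Z$ with $n\le10$ or $n=12$, or else $\Z/2\Z\times\Z/2m\Z$ with $1\le m\le4$.
So $H$ is finite and is one of these groups. It remains to exclude the noncyclic ones.

Suppose that $H$ is not cyclic. Then $H[2]=H^1(\overline D,\Z/2\Z)$, and $J[2]$ is rational.
As $D$ has odd degree, it has a real point. So $D(\R)\cong J(\R)$ consists of a
one-sided branch and an oval, and $U(\R)$ has two components.
The difference between the real invariants on these components is a character
$\varepsilon$ of $\Br(U)$, killed by $2$. It vanishes on $\Br_1(U)$, because
$\Br_1(U)/\Br(\Q)$ is killed by $3$.

We claim that $\varepsilon$ is nonzero on $H$. When we cross $D$ at a real point $R$, the
invariant of a class with residue $\chi$ changes by $\chi(R)\in H^1(\R,\Q/\Z)=\Z/2\Z$.
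Near a point $O$ of the one-sided branch, both sides lie in the same component of $U(\R)$.
So every such $\chi$ vanishes at $O$, and over $\R$ it is determined by its geometric
class. Take $O$ as origin. The residues belonging to a basis of $H[2]$ then describe,
over $\R$, the covering $[2]\colon D\to D$. A point $R$ of the oval is not in $2D(\R)$.
So one of these residues is nonzero at $R$, and the claim follows.

By minimality, some adelic point is orthogonal to the preimage of
$\ker(\varepsilon|_H)$. The character of $H$ defined by this point is $0$ or
$\varepsilon$. In the second case, move its real coordinate to the other component of
$U(\R)$. Either way we obtain an adelic point orthogonal to the preimage of $H$,
a contradiction.
\end{proof}

\section{Quartic}
\label{sec:quartic}

Let $n\le9$ be a prime power. Write the curve $E$ of Lemma \ref{lem:isogeny} as
$w^2=h(s)$, with $h$ cubic, and set
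$$f(x,y,z)=z^4-y^4h(x/y).$$
This form is nonsingular. We claim that some form $c^{-1}f\circ M$ realizes $\Z/n\Z$,
strongly if $n$ is odd.

The map $D\to E$ given by $(s,w)=(x/y,z^2/y^2)$ is a ramified double cover. So the class of
$E'\to E$ pulls back to a class $\chi\in H^1(D,\Z/n\Z)$ that has order $n$ on $\overline D$.
The line $y=0$ meets $D$ only at $(1:0:0)$, which maps to the origin of $E$.
For $v\in S$ and for real $v$, the class $\chi$ vanishes at all closed points of $D_{k_v}$.
Lemma \ref{lem:lift} therefore gives a class $\alpha$ to which
Proposition \ref{prop:model}(a) applies. Its residue on the surface $f=t^4$ is $4\chi$,
so $G_0=0$ for odd $n$. This proves the claim.

For any nonsingular quartic, $\overline V\to\overline U$ factors through the
del Pezzo surface $f=w^2$. As in \cite{kt}, a class of order $2$ becomes unramified on this
rational surface, and hence trivial. This completes the case $d=4$ of
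Theorem \ref{thm:degree}.

\section{Higher degree}
\label{sec:higher}

The remaining examples come from forms
\begin{equation}
\label{eq:family}
f=A\,g(a,b)+\lambda\,a\,w^n .
\end{equation}
Here $n$ is the exponent of $G$, the binary form $g$ depends only on $G$ and $k$,
and $a$, $b$, $w$, $A$ are ternary forms. We first attach to \eqref{eq:family} a
homomorphism $G\to\Br(U)$. We then impose finitely many local conditions on the
coefficients, which ensure that Proposition \ref{prop:model} applies with $G_0=0$.

Write $G=\bigoplus_i\Z/n_i\Z$ with all $n_i>1$. Let $k'=k(\mu_n)$ if $n>2$. If $n=2$, let
$k'$ be a totally imaginary quadratic extension of $k$. Choose nonzero primitive elements
$\theta_i$ of $k'/k$, no two of them conjugate. Identify $\mu_{n_i}$ with $\Z/n_i\Z$ over $k'$.
Let $\psi_i\in H^1(k(t),\Z/n_i\Z)$ be the corestriction of the Kummer class of
$1-\theta_it$. The $\psi_i$ define a homomorphism
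$$G\to H^1(k(t),\Q/\Z),\qquad\gamma\mapsto\psi_\gamma .$$
It is injective even over $\bar k$, since $\psi_i$ has ramification index $n_i$ at
$t=1/\theta_i$, where the other $\psi_j$ are unramified.
Each $\psi_\gamma$ vanishes at $t=0$. At a real place it vanishes at every $t\in\R$,
because $k'$ is totally imaginary. Put $t=X/Y$ and
$$g(X,Y)=Y\prod_iN_{k'/k}(Y-\theta_iX),$$
omitting the first factor $Y$ if $n=2$. The $\psi_\gamma$ are unramified outside $g=0$.
The form $g$ is squarefree, of degree $r\ge2$, and $g(0,1)=1$. If $G$ is cyclic, then $r\le n$.

Write $d=e+nm$ with $1\le e\le n$, and put $\delta=d-er$. We assume that
\begin{equation}
\label{eq:range}
\delta\ge\begin{cases}1&\text{if $e=1$ or $r=2$,}\\ r+1&\text{otherwise,}\end{cases}
\qquad\qquad
m\ge\begin{cases}1&\text{if $S=\emptyset$,}\\ 2&\text{otherwise.}\end{cases}
\end{equation}
In \eqref{eq:family} we take $a$, $b$, $w$, $A$ of degrees $e$, $e$, $m$, $\delta$,
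and $\lambda$ a nonzero scalar. We require $a$ and $b$ to vanish at $(0:1:0)$, so that
this point lies on $D$. The parameters range over an open subset of an affine space.

For general parameters $f$ is nonsingular. To see this, fix general $a$, $b$, $w$, and
vary $A$ and $\lambda$. The base locus of this linear system is finite. At its points with
$a=b=0$ the member $aw^n$ is smooth. At its other points we have $w=g(a,b)=0$, and a general
member $Ag(a,b)$ is smooth there. Bertini's theorem gives the assertion.

Define cyclic algebras
\begin{equation}
\label{eq:algebra}
\alpha_\gamma=\bigl(\psi_\gamma(a/b),\varphi\bigr),\qquad
\varphi=\frac{f}{\lambda aw^n}=1+\frac{A\,g(a,b)}{\lambda aw^n}.
\end{equation}
They lie in $\Br(U)$. Indeed, along a component of $g(a,b)=0$ the function $\varphi$ equals $1$,
so it is an $n$th power in the completion. Along $a=0$ the class $\psi_\gamma(a/b)$ is
unramified, with value $\psi_\gamma(0)=0$. Along any other curve in $U$ it is unramified,
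and the order of $\varphi$ is divisible by $n$.

\medskip\noindent\emph{Real places and places of $S$.}
At a real place $\alpha_\gamma$ vanishes on a dense set of points, hence at all points.
Let $v\in S$. As $m\ge2$, there is a ternary form $w_0$ of degree $m$ over $k_v$ without
nontrivial zeros. For $m=2$ take an anisotropic quadratic form, and for $m\geq3$ restrict
the norm form of a field extension of degree $m$. We require $a$, $b$ to be integral,
$\lambda$ to be a unit, $w$ to be close to $w_0$, and $A$ to be close to $0$.
Then $|w|$ is bounded below on primitive vectors.

Choose $\eta>0$ so that all $\psi_\gamma$ vanish at the points $t\in k_v$ with $|t|\le\eta$.
At a primitive vector with $|a/b|\le\eta$, the first entry of \eqref{eq:algebra} is trivial.
On the primitive vectors with $|a/b|>\eta$, the quotient $g(a,b)/a$ is bounded in terms of
$g$ and $\eta$. So $\varphi$ is an $n$th power there, if $A$ is small enough.
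By density, $\alpha_\gamma$ vanishes on $U(k_v)$.

\medskip\noindent\emph{The universal cover.}
Call a finite place outside $S$ and prime to $n$ \emph{good} if $g$ has squarefree
reduction, the $\psi_\gamma$ extend to the complement of $g=0$ in $\PP^1_{\oo_v}$, and
$\gamma\mapsto\psi_\gamma$ stays injective on the geometric closed fiber.
Almost all places are good.

For each $\gamma\in G$ of prime order $\ell$, choose a separate good place, prime to $d$,
modulo which $g$ is a product $l_1\cdots l_r$ of linear forms. Let $\F$ be an algebraic closure of
the residue field. We prescribe the reduction of the parameters so that $\alpha_\gamma$ is
nonzero in $\Br(\overline V)$.

On $V$ we have $\alpha_\gamma=-(\psi_\gamma(a/b),\lambda a)$. We take $\lambda\equiv1$ and
$w\equiv0$. In both cases below, the closed fiber $V_0$ of $\cV$ is smooth and geometrically
integral, and $a/b$ is nonconstant on it. So $\alpha_\gamma$ is unramified at the generic point
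of $V_0$. If $\alpha_\gamma$ died over a finite extension of $k$, its specialization would die over
$\F$, since the Brauer group of a discrete valuation ring injects into that of its fraction field.
It therefore suffices to arrange that
\begin{equation}
\label{eq:nonzero}
(\psi_\gamma(a/b),a)\ne0\quad\text{in }\Br(\F(V_0)).
\end{equation}

If $e=1$, take $a\equiv z$, $b\equiv x$ and $A\equiv yx^{\delta-1}$. With $t=z/x$, the surface
$V_0$ is given by $yx^{d-1}g(t,1)=1$, and its function field is $\F(t,x)$.
The class $(\psi_\gamma(t),tx)$ has residue $\psi_\gamma\ne0$ at $x=0$.

Now let $e\ge2$. Over $\F$, the class $\psi_\gamma$ is the Kummer class, modulo $\ell$th powers, of
a product $\prod_j(l_j/X)^{c_j}$. We may assume $\ell\nmid c_1$. For $j\ge2$ write
$l_j=\mu_jX+\kappa_jl_1$, so that $\mu_j\ne0$. Let $i\in\{0,1\}$ be minimal such that $s=r-1+i$ is prime
to $\ell$. Take
$$a\equiv x^{e-1}z,\qquad l_1(a,b)\equiv x^{e-2}(yz-x^2),\qquad
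A\equiv y^{r-1}(yz)^ix^{\delta-r+1-2i}.$$
The second congruence determines $b$, and \eqref{eq:range} allows the third.
In the coordinates $x$, $\xi=y/x$, $u=yz/x^2$ we have $a=x^eu/\xi$ and $l_1(a,b)=x^e(u-1)$.
So $V_0$ is birational to the smooth surface
$$x^du^i(u-1)\prod_{j\ge2}\bigl(\mu_ju+\kappa_j\xi(u-1)\bigr)=1 .$$
The equation $\xi=0$ cuts out the curve
$$\Gamma\colon\quad \mu_2\cdots\mu_r\,x^du^s(u-1)=1 .$$
As a cover of the $u$-line, $\Gamma$ is totally ramified over $u=1$. Hence $\Gamma$ is
irreducible, and $u$ is not an $\ell$th power in $\F(\Gamma)$.

Along $\Gamma$ the function $a$ has a simple pole, $l_1(a,b)$ is a unit, and $l_j(a,b)/a$ restricts
to the constant $\mu_j$ for $j\ge2$. So the residue of \eqref{eq:nonzero} along $\Gamma$ is the class
of $(x^e(u-1))^{\pm c_1}$. Since $e\equiv d\pmod\ell$, this is the class of $u^{\mp sc_1}$, which is
nonzero. This proves \eqref{eq:nonzero}. With these conditions imposed for all $\gamma$ of
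prime order, $G$ injects into $\Br(\overline V)$, and hence into $\Br(\overline U)$.

\medskip\noindent\emph{Cyclic groups.}
We have imposed nonempty open conditions at finitely many distinct places, and a nonempty
Zariski open condition. Weak approximation provides parameters over $k$ that satisfy all of them.
If $G$ is cyclic of prime power order $n$, Proposition \ref{prop:model}(a) now shows that $G$ is
strongly realized in every degree satisfying \eqref{eq:range}.

If $n=2$ and $d\ge5$, then $r=2$, $m\ge2$ and $\delta\ge1$. This completes the proof of
Theorem \ref{thm:degree}. If $d>n^2+n$, then $m\ge2$ and $\delta\ge d-n^2\ge r+1$.
If $d\equiv1\pmod n$ and $d>1$, then $e=1$, $m\geq 1$ and $\delta\ge d-n\ge1$.
This proves the assertions of Theorem \ref{thm:groups} about cyclic groups of prime power order.

\medskip\noindent\emph{Arbitrary groups.}
For general $G$ we use one more place. At a good place with residue field $\F_q$, each
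$t\in\F_q$ with $g(t,1)\ne0$ defines a character $\Fr(t)\in\widehat G$, by evaluating the
$\psi_\gamma$ at Frobenius. We have $\Fr(0)=0$. By Weil's bound, $\Fr$ is surjective when $q$ is large.
Fix such a place $\pp$, independently of $d$, and choose the earlier auxiliary places to be different
from it. Let $d$ be so large that \eqref{eq:range} holds and $\delta\ge2q$.

Let $T$ be the set of $t\in\F_q$ with $g(t,1)\ne0$ and $\Fr(t)\ne0$. By interpolation there is
$A_1\in\F_q[t]$, of degree less than $2q$, that vanishes on $\F_q\smallsetminus T$ and such that
$A_1(t)g(t,1)$ has value $1$ and derivative $1$ at each point of $T$.
At $\pp$ we require $\lambda$ to be a uniformizer, $w$ to be integral, and
$$a\equiv x^{e-1}z,\qquad b\equiv x^e,\qquad A\equiv x^\delta A_1(z/x).$$
Then $f$ reduces to $x^dA_1(z/x)g(z/x,1)$, which is a form divisible by $x$.

Suppose that $f$ is a unit at a vector of $\oo_\pp^3$. Then $x$ is a unit, and $z/x$ reduces to some
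$t\in T$. In particular $t\ne0$, so $a$ is a unit. Where $w\ne0$, the valuation of $\varphi$ is therefore
$-1$ modulo $n$, and \eqref{eq:algebra} gives
$$\ev_\pp=-\Fr(t)\neq0 .$$
By continuity the same holds where $w=0$. By Hensel's lemma, every $t\in T$ arises from a solution
$(1,0,z)$ of $f=1$. So every nonzero element of $\widehat G$ is attained on such solutions.
This is condition (b) of Proposition \ref{prop:model}, with $\tau=0$.
Adding the conditions at $\pp$ to the earlier ones and applying weak approximation, we conclude that
$G$ is strongly realized in degree $d$. This completes the proof of Theorem \ref{thm:groups}.

\begin{thebibliography}{99}

\bibitem{ah}
J.~Alessandr\`\i{} and J.~He,
\emph{Integral Brauer--Manin obstruction for Fermat near misses},
arXiv:2610.40815.

\bibitem{alfaraj}
A.~Alfaraj,
\emph{Brauer groups of certain affine cubic surfaces},
arXiv:2509.16042.

\bibitem{am}
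M.~Artin and D.~Mumford,
\emph{Some elementary examples of unirational varieties which are not rational},
Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem{berg}
J.~Berg, C.~Pagano, B.~Poonen, M.~Stoll, N.~Triantafillou, B.~Viray, and I.~Vogt,
\emph{Brauer--Manin obstructions requiring arbitrarily many Brauer classes},
arXiv:2309.05931.

\bibitem{bright}
M.~Bright,
\emph{Bad reduction of the Brauer--Manin obstruction},
J. London Math. Soc. (2) \textbf{91} (2015), 643--666.

\bibitem{bl}
M.~Bright and J.~Lyczak,
\emph{A uniform bound on the Brauer groups of certain log K3 surfaces},
Michigan Math. J. \textbf{68} (2019), 377--384.

\bibitem{cts}
J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov,
\emph{The Brauer--Grothendieck group},
Ergeb. Math. Grenzgeb. (3), vol.~71, Springer, 2021.

\bibitem{ctw}
J.-L.~Colliot-Th\'el\`ene and O.~Wittenberg,
\emph{Groupe de Brauer et points entiers de deux familles de surfaces cubiques affines},
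Amer. J. Math. \textbf{134} (2012), 1303--1327.

\bibitem{ctx}
J.-L.~Colliot-Th\'el\`ene and F.~Xu,
\emph{Brauer--Manin obstruction for integral points of homogeneous spaces and
representation by integral quadratic forms},
Compos. Math. \textbf{145} (2009), 309--363.

\bibitem{js}
J.~Jahnel and D.~Schindler,
\emph{On integral points on degree four del Pezzo surfaces},
Israel J. Math. \textbf{222} (2017), 21--62.

\bibitem{kt}
A.~Kresch and Yu.~Tschinkel,
\emph{Brauer--Manin obstructions to integral points}, arXiv:0709.1154;
published as \emph{Two examples of Brauer--Manin obstruction to integral points},
Bull. London Math. Soc. \textbf{40} (2008), 995--1001.

\bibitem{ll}
Y.~Liang and Y.~Liu,
\emph{Varieties with prescribed finite unramified Brauer groups and subgroups
precisely obstructing the Hasse principle},
arXiv:2504.18293.

\bibitem{lyczak}
J.~Lyczak,
\emph{Order $5$ Brauer--Manin obstructions to the integral Hasse principle on
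log K3 surfaces},
Ann. Inst. Fourier \textbf{73} (2023), 447--478.

\bibitem{lmu}
J.~Lyczak, V.~Mitankin, and H.~Uppal,
\emph{Cubic surfaces failing the integral Hasse principle},
arXiv:2311.10008.

\bibitem{mazur}
B.~Mazur,
\emph{Modular curves and the Eisenstein ideal},
Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem{velu}
J.~V\'elu,
\emph{Isog\'enies entre courbes elliptiques},
C. R. Acad. Sci. Paris S\'er. A \textbf{273} (1971), 238--241.

\end{thebibliography}

\end{document}
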